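\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\A}{{\rm A}}
\newcommand{\B}{{\rm B}}
\newcommand{\G}{{\rm G}}
\newcommand{\HH}{{\rm H}}
\newcommand{\LL}{{\rm L}}
\newcommand{\PP}{{\rm P}}
\newcommand{\T}{{\rm T}}
\newcommand{\U}{{\rm U}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
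\newcommand{\ow}{\overline{w}_0}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\um}{{\underline{\mu}}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bu}{{\bf u}}

\begin{document}
\title{Top components of convolution fibers and the volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a split reductive group over $\Q$. The space of configurations of $n$ decorated flags in $\G$ carries a positive structure and a potential $\cW$. Goncharov and Shen proved that its integral tropical points with $\cW^t\geq 0$ label the top components of the fibers of the convolution morphism for the affine Grassmannian. Hence they label a basis in the tensor product invariants of the Langlands dual group.

We give a short direct proof, for all $\G$ and $n$. A tropical point determines a cell in a space of Laurent series, and the Jacobian of Lusztig's coordinates gives the dimension of this cell. Every component of a fiber lifts generically into one cell. It is a top component exactly when it fills that cell.

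The proof uses neither Mirkovi\'c--Vilonen cycles nor the geometric Satake correspondence. It also gives the bound on the dimension of the fibers, and the values of the constructible functions which separate the components.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tropical points and tensor product invariants}

Set $\K=\C((t))$ and $\OO=\C[[t]]$. Points of the affine Grassmannian $\Gr=\G(\K)/\G(\OO)$ are called {\it lattices}, and the distance between two lattices is a dominant coweight. Given dominant coweights $\ul=(\lambda_1,\ldots,\lambda_n)$, let $\Gr_{c(\ul)}$ be the variety of based $n$-gons in $\Gr$ with these side lengths. Its components of dimension
$$
\hgt(\ul):=\langle\rho,\lambda_1+\ldots+\lambda_n\rangle
$$
are called {\it top components}. By the geometric Satake correspondence \cite{MV}, they give a basis in the space $(V_{\lambda_1}\otimes\ldots\otimes V_{\lambda_n})^{\G^L}$ of invariants of the dual group $\G^L$.

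For $n=3$, Berenstein and Zelevinsky \cite{BZ2} expressed the dimension of this space as the number of lattice points in a polytope. Anderson \cite{A} identified the top components with certain Mirkovi\'c--Vilonen (MV) cycles, and Kamnitzer \cite{K1} parametrized all MV cycles. Using these results, Kamnitzer \cite{K2} matched the top components for ${\rm GL}_m$ with hives, and made a conjecture for $n>3$.

The general answer is the main theorem of Goncharov and Shen \cite[Theorem 2.20]{GS}. They introduced a function $\cW$ on the space $\Conf_n(\cA)$ of configurations of decorated flags, and attached a cycle $\cM_l$ to each integral tropical point $l$ with $\cW^t(l)\geq0$. Their theorem says that $l\mapsto\cM_l$ is a bijection
\begin{equation}\label{bij}
\{l~|~\cW^t(l)\geq 0,~\mbox{$l$ has side lengths $\ul$}\}\stackrel{\sim}{\longrightarrow}\{\mbox{closures of top components of $\Gr_{c(\ul)}$}\}.
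\end{equation}

The proof in \cite{GS} deduces the case $n=3$ from the theorems of Kamnitzer and Anderson. For larger $n$ it finds $\dim\cM_l$ by induction, using semismallness of the convolution morphism. It then separates the cycles by constructible functions $D_F$, and gets surjectivity by counting both sides of (\ref{bij}) with the geometric Satake correspondence. We know of no other proof for general $\G$. The recent work \cite{HSW} on MV cycles in twisted affine Grassmannians also follows the approach of Anderson and Kamnitzer.

In this paper we construct the inverse of (\ref{bij}) directly, for all $n$ at once, with none of these tools.

\subsection{Top components and dimensions of cells}

Cut the polygon along the diagonals from its first vertex. Let $\um=(\mu_2,\ldots,\mu_n)$ be the distances from this vertex to the others. In general position the $j$-th vertex lies in the orbit $\U(\OO)t^{\mu_j}$, where $\U$ is a maximal unipotent subgroup. So a component $Z$ of $\Gr_{c(\ul)}$ lifts to a subset $\widetilde Z\subset\U(\OO)^{n-1}$. We normalize dimensions by $\dim\U(\OO)=0$. Then
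$$
\dim\widetilde Z=\dim Z-2\hgt(\um).
$$

On the other hand, a tropical point $l$ consists of a sequence $\um$ and a list of valuations of Lusztig's coordinates. These valuations cut out a cell $Y_l\subset\U(\K)^{n-1}$. The invariant volume form on $\U$ is a monomial in Lusztig's coordinates. So Hensel's lemma gives, for {\it every} tropical point with side lengths $\ul$,
$$
\dim Y_l=\hgt(\ul)-2\hgt(\um).
$$

The generic part of $\widetilde Z$ lies in one such cell. Therefore $\dim Z\leq\hgt(\ul)$, with equality if and only if this part is dense in the cell. In that case it contains points where no cancellation occurs in $\cW$, and this forces $\cW^t(l)\geq0$. Conversely, if $\cW^t(l)\geq0$, then the generic part of $Y_l$ lies over $\Gr_{c(\ul)}$, and the same two formulas show that it sweeps out a top component.

\paragraph{The simplest example.}
Let $\G={\rm PGL}_2$ and $n=3$. Lattices are the vertices of a tree. There are coordinates $(h_2,h_3,a)$ on $\Conf_3(\cA)$ in which
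$$
\cW=a+\frac{h_2}{a}+\frac{h_3}{a}.
$$
The tropical point $l=(\mu_2,\mu_3;m)$ has side lengths $\ul=(\mu_2,\ \mu_2+\mu_3-2m,\ \mu_3)$. Its cell is given by $\val a=m$ and has dimension $-m$. The inequality $\cW^t(l)\geq0$ means that $0\leq m\leq\min(\mu_2,\mu_3)$. The corresponding component consists of pairs of geodesics of lengths $\mu_2,\mu_3$ which start at the base point and share exactly $m$ edges. Its dimension is $\mu_2+\mu_3-m=\hgt(\ul)$.

\subsection{Concluding remarks}

\paragraph{1. What is assumed.}
We use the standard structure theory of $\G$ and of the $\G(\OO)$-orbits in $\Gr$. The only other input to the proof of (\ref{bij}) is Theorem \ref{pos}, due to Lusztig and Fock--Goncharov. It provides the positive structure on $\Conf_n(\cA)$, which is needed to state the result. The geometric Satake correspondence enters only in Corollary \ref{basis}, to pass from components to invariants. We do not discuss the variants of (\ref{bij}) for mixed configurations and for surfaces.

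\paragraph{2. Sources of the ingredients.}
The definitions and statements in Section \ref{sec2} come from \cite{GS}. So do the ideas behind the proofs of Lemma \ref{chart} and Proposition \ref{integral}, which serve to define the cycles $\cM_l$.

The cells in $\U(\OO)$ were introduced by Lusztig \cite{L2}. They were related to MV cycles by Baumann--Gaussent \cite{BG} and Kamnitzer \cite{K1}. Lemma \ref{hensel} is an elementary case of the change of variables formula of Kontsevich and Denef--Loeser \cite{DL}. In Lemma \ref{jac}, the formula for the Cartan factor is due to Berenstein--Zelevinsky \cite{BZ1}, and the formula for the volume form appears in Gerasimov--Lebedev--Oblezin \cite[Section 2.1.3]{GLO}. The idea of testing lattices against generic flags appears in \cite{GS} and \cite{Le}, following \cite{K2}. All these lemmas are proved below.

Two general principles suggested the argument. Codimensions in arc spaces are governed by volume forms \cite{ELM}, and a logarithmic volume form determines the set of tropical points \cite{GHK}. The second is also noted in \cite[Section 1.2]{GS}. Our contribution is the comparison of $\widetilde Z$ with $Y_l$, and the resulting proofs of Theorems \ref{main} and \ref{DF}.

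\paragraph{Organization of the paper.}
Section \ref{sec2} contains the definitions and statements. In Section \ref{sec3} we find the dimensions of cells in $\U(\K)$. In Section \ref{sec4} we pass between decorated flags and lattices. Sections \ref{sec5} and \ref{sec6} prove the two theorems.

\section{Main definitions and results}\label{sec2}

\subsection{Configurations of decorated flags and the potential}

\paragraph{Basic notation.}
Let $\G$ be a connected split reductive group over $\Q$ with a pinning. Thus we have opposite Borel subgroups $\B=\HH\U$ and $\B^-=\HH\U^-$. For each simple root $\alpha_r$ we have root subgroups $x_r(a)\in\U$ and $y_r(a)\in\U^-$. The elements $\overline s_r=y_r(1)x_r(-1)y_r(1)$ define a lift $\ow$ of the longest element $w_0$ of the Weyl group $W$. Let $\chi$ be the additive character of $\U$ with $\chi(x_r(a))=a$ for all $r$. Set $N=\dim\U$.

Let $\PP\supset\PP^+$ be the sets of coweights and dominant coweights, and let $2\rho$ be the sum of the positive roots. Put $\lambda^*=-w_0\lambda$, so that $\langle\rho,\lambda^*\rangle=\langle\rho,\lambda\rangle$. For any sequence of coweights, $\hgt$ denotes the pairing of its sum with $\rho$. There is a valuation map $\val:\HH(\K)\to\PP$.

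\paragraph{The potential.}
Fix $n\geq3$.\footnote{For $n=2$ the positive tropical points are defined in \cite{GS} to be the points $\lambda\in\PP^+$. The variety $\Gr_{c(\lambda,\lambda')}$ is a single $\G(\OO)$-orbit if $\lambda'=\lambda^*$ and is empty otherwise, so there is nothing to prove.} Indices of vertices are taken modulo $n$. A {\it decorated flag} is a point $\A=g\U$ of $\cA=\G/\U$. It determines the Borel subgroup $g\cdot\B=g\B g^{-1}$. Set $\Conf_n(\cA)=\G\backslash\cA^n$.

Let $\A_1,\ldots,\A_n$ be decorated flags with Borel subgroups $\B_1,\ldots,\B_n$. If $\B_i$ is opposite to $\B_j$, there is a unique $g_{ij}\in\G$ with $\A_i=g_{ij}\U$ and $\B_j=g_{ij}\cdot\B^-$. Define invariants $h_{ij}\in\HH$ and $u^i_{jk}\in\U$ of the configuration by
\begin{equation}\label{inv}
g_{ij}^{-1}g_{ji}=h_{ij}\ow,\qquad g_{ij}^{-1}g_{ik}=u^i_{jk}.
\end{equation}
They are computed by the Bruhat decomposition. If $\A_i=f_i\U$ and $\A_j=f_j\U$, then
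\begin{equation}\label{bruhat}
f_i^{-1}f_j=uh\ow u',\quad u,u'\in\U,~h\in\HH\qquad\Longrightarrow\qquad g_{ij}=f_iu,\quad g_{ji}=f_ju'^{-1},\quad h_{ij}=h.
\end{equation}
The {\it potential} is the rational function
$$
\cW=\sum_{i=1}^n\chi(u^i_{i-1,i+1}).
$$

\paragraph{The positive structure.}
Given $\bh=(h_2,\ldots,h_n)\in\HH^{n-1}$ and $\bu=(u_2,\ldots,u_n)\in\U^{n-1}$, set
\begin{equation}\label{frames}
f_1=1,\qquad f_j=u_nu_{n-1}\cdots u_j\,h_j\ow\quad(2\leq j\leq n),\qquad x(\bh,\bu)=(f_1\U,\ldots,f_n\U).
\end{equation}
The configuration $x(\bh,\bu)$ does not depend on $u_n$. It has $h_{1j}=h_j$, and $u^1_{j+1,j}=u_j$ for $j<n$. This identifies $\HH^{n-1}\times\U^{n-2}$ with the space of configurations in which $\B_1$ is opposite to every other $\B_j$.

A reduced word $(r_1,\ldots,r_N)$ for $w_0$ gives {\it Lusztig's coordinates} on $\U$ through the open embedding
$$
\phi:\Gm^N\longrightarrow\U,\qquad \phi(a)=x_{r_1}(a_1)\cdots x_{r_N}(a_N).
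$$
We fix one such word, and so get an open torus $\T=\HH^{n-1}\times(\Gm^N)^{n-2}$ in $\Conf_n(\cA)$. A function on a torus is {\it positive} if it is a ratio of nonempty sums of characters. A map of tori is positive if its coordinates are.

\begin{theorem}[\cite{L1}, \cite{BZ1}, {\cite[Section 8]{FG}}]\label{pos}
A change of the reduced word is a positive birational transformation of $\T$ with positive inverse. So is the twisted cyclic shift $(\A_1,\ldots,\A_n)\mapsto(\A_2,\ldots,\A_n,\ow^2\A_1)$.
\end{theorem}

The central element $\ow^2$ does not affect the invariants $u^i_{jk}$. So, for any reduced word, Lusztig's coordinates of every $u^i_{j+1,j}$ are positive functions. Since $u^i_{i-1,i+1}=u^i_{i-1,i-2}\cdots u^i_{i+2,i+1}$, we have
\begin{equation}\label{sum}
\cW=\mbox{the sum of Lusztig's coordinates of all the elements $u^i_{j+1,j}$, where $j,j+1\neq i$.}
\end{equation}

\subsection{Transcendental cells and the cycles $\cM_l$}

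An {\it integral tropical point} of $\Conf_n(\cA)$ is, in our chart, a cocharacter of $\T$:
$$
l=(\um;\,l_2,\ldots,l_{n-1}),\qquad \um=(\mu_2,\ldots,\mu_n)\in\PP^{n-1},\quad l_j\in\Z^N.
$$
For $F\in\Q[\T]$, let $F^t(l)$ be the least value at $l$ of a character occurring in $F$, with $0^t=+\infty$. Put $(F/F')^t=F^t-F'^t$. For positive functions this is the usual tropicalization, and $(F+F')^t=\min(F^t,F'^t)$.

The {\it transcendental cell} $\cC_l^\circ$ consists of the points of $\T(\K)$ of valuation $l$ whose coordinates have leading coefficients algebraically independent over $\Q$. Leading terms cannot cancel at such a point. Hence
\begin{equation}\label{trop}
\val F(x)=F^t(l)\qquad\mbox{for all $x\in\cC_l^\circ$ and $F\in\Q(\T)$.}
\end{equation}
In particular $x$ lies in every nonempty open subset defined over $\Q$, so all the invariants and coordinates above are defined at $x$. By (\ref{trop}), the {\it side lengths}
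$$
\pi^t(l):=(\val h_{12},\ldots,\val h_{n-1,n},\val h_{n1})\in\PP^n,
$$
evaluated at $x\in\cC_l^\circ$, depend only on $l$.

\begin{lemma}\label{chart}
If $\varphi$ is a positive birational transformation of $\T$ with positive inverse, then $\varphi(\cC_l^\circ)=\cC^\circ_{\varphi^t(l)}$.
\end{lemma}

\begin{proof}
Let $x\in\cC_l^\circ$ and $y=\varphi(x)$. By (\ref{trop}), $y$ has valuation $\varphi^t(l)$. The leading coefficients of $y$ are positive functions of those of $x$. So no leading terms cancel when we compute $x=\varphi^{-1}(y)$ from a subtraction free formula. Thus the leading coefficients of $x$ lie in the field generated by those of $y$, and the latter are algebraically independent. The same argument applies to $\varphi^{-1}$.
\end{proof}

So the constructions below do not depend on the reduced word, and commute with the cyclic shift.

Write $[g]$ for the image of $g\in\G(\K)$ in $\Gr$. A configuration over $\K$ with pairwise opposite flags is {\it $\OO$-integral} if, for each $i$, the lattice $\LL_i:=[g_{ij}]$ is the same for all $j\neq i$. Equivalently, all $u^i_{jk}$ lie in $\U(\OO)$. For such a configuration set
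$$
\kappa(x)=(\LL_1,\ldots,\LL_n)\in\G(\K)\backslash\Gr^n.
$$

\begin{proposition}\label{integral}
Let $x\in\cC_l^\circ$. The following conditions are equivalent:
$$
{\rm a)}~\cW^t(l)\geq0;\qquad {\rm b)}~\mbox{$x$ is $\OO$-integral};\qquad {\rm c)}~[g_{i,i-1}]=[g_{i,i+1}]\mbox{ for all $i$}.
$$
If they hold, then $l_j\in\Z_{\geq0}^N$ for all $j$, and $\val h_{ij}\in\PP^+$ for all $i\neq j$.
\end{proposition}

We prove Proposition \ref{integral} in Section \ref{sec4.1}. It shows that the set $\{\cW^t\geq0\}$ is the disjoint union of the sets
$$
{\bf C}_\ul=\{l~|~\cW^t(l)\geq0,~\pi^t(l)=\ul\},\qquad\ul\in(\PP^+)^n.
$$
We regard subsets of $\G(\K)\backslash\Gr^n$ as $\G(\OO)$-stable subsets of $[1]\times\Gr^{n-1}$. For $l\in{\bf C}_\ul$, set
$$
\cM_l^\circ=\kappa(\cC_l^\circ),\qquad\cM_l=\mbox{the closure of $\cM_l^\circ$}.
$$

\subsection{Top components of the convolution fibers}

The $\G(\OO)$-orbits in $\Gr$ are the varieties $\Gr_\lambda=\G(\OO)[t^\lambda]$, $\lambda\in\PP^+$. The orbit $\Gr_\lambda$ is irreducible of dimension $\langle2\rho,\lambda\rangle$, and $\U(\OO)[t^\lambda]$ is open in it. We write $[g]\stackrel{\lambda}{\longrightarrow}[g']$ if $[g^{-1}g']\in\Gr_\lambda$. Set
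$$
\Gr_{c(\ul)}=\{(\LL_1,\ldots,\LL_n)~|~[1]=\LL_1\stackrel{\lambda_1}{\longrightarrow}\LL_2\stackrel{\lambda_2}{\longrightarrow}\ldots\longrightarrow\LL_n\stackrel{\lambda_n}{\longrightarrow}\LL_1\}.
$$
The group $\G(\OO)$ acts on this variety through a connected algebraic group, so each component is stable.

\begin{theorem}[{\cite[Theorem 2.20]{GS}}]\label{main}
Let $\ul\in(\PP^+)^n$. Every component of $\Gr_{c(\ul)}$ has dimension at most $\hgt(\ul)$. The map $l\mapsto\cM_l$ is a bijection from ${\bf C}_\ul$ to the set of closures of the components of dimension $\hgt(\ul)$.
\end{theorem}

We prove Theorem \ref{main} in Section \ref{sec5}.

The fiber of the convolution morphism over $[1]$ is the union of the varieties $\Gr_{c(\ul')}$ with $\lambda'_j\leq\lambda_j$ for all $j$. The geometric Satake correspondence identifies its homology in degree $2\hgt(\ul)$ with the space of invariants \cite{MV}; see also \cite{FKK}. The pieces with $\ul'\neq\ul$ have dimension less than $\hgt(\ul)$. So we get

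\begin{corollary}[{\cite[Theorem 2.6]{GS}}]\label{basis}
The classes $[\cM_l]$, $l\in{\bf C}_\ul$, form a basis of $(V_{\lambda_1}\otimes\ldots\otimes V_{\lambda_n})^{\G^L}$.
\end{corollary}

\subsection{Constructible functions on the top components}

Let $F$ be a nonzero rational function on $\Conf_n(\cA)$, and let $b_1,\ldots,b_n\in\G(\K)$. Then $F(b_1\A_1,\ldots,b_n\A_n)$ is an element of the field $\K(\cA^n)$. This field has a valuation, given on $\K\otimes\C[\cA^n]$ by the order in $t$. The group $\G(\OO)^n$ preserves $\OO\otimes\C[\cA^n]$, and hence the valuation. So the valuation of our element is a function $D_F([b_1],\ldots,[b_n])$ on $\G(\K)\backslash\Gr^n$.

\begin{theorem}\label{DF}
Let $l\in{\bf C}_\ul$. For any nonzero $F\in\Q(\Conf_n(\cA))$, the function $D_F$ equals $F^t(l)$ at every point of $\cM_l^\circ$.
\end{theorem}

For positive $F$ this is \cite[Theorem 2.24]{GS}. There it is a step towards Theorem \ref{main}, and the two results together give Kamnitzer's conjecture. We deduce it from the proof of Theorem \ref{main} in Section \ref{sec6}.

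\section{Cells in the unipotent group $\U(\K)$}\label{sec3}

\subsection{Cylinders and change of variables}

A subset $C\subset\K^d$ is a {\it cylinder} if, for large $q$, it is the preimage of a constructible subset $C_q$ of the finite dimensional space $t^{-q}\OO^d/t^q\OO^d$. Increasing $q$ by one multiplies $C_q$ by $\C^d$. So irreducible cylinders, open and closed subcylinders, and the number
$$
\dim C:=\dim C_q-qd
$$
are well defined. A subset of $C$ is {\it dense} if its image in $C_q$ is Zariski dense for all large $q$. We use two facts about a nonempty irreducible cylinder $C$.

\begin{itemize}
\item[(C1)] A subcylinder is dense in $C$ if and only if it has dimension $\dim C$. In that case it contains a dense open subcylinder of $C$.

\item[(C2)] If $F$ is a nonzero polynomial over $\K$, then the sets $\{\val F\geq m\}$ are closed subcylinders of $C$. The function $\val F$ has a finite minimum on $C$, attained on a dense open subcylinder.
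\end{itemize}

The first is a property of constructible sets. For the second, each coefficient of the series $F(x)$ is a polynomial in finitely many coefficients of $x$, and $\val F$ is bounded below on $C$. Also $F$ does not vanish on all of $C$, since $C$ contains a coset of $t^q\OO^d$.

\begin{lemma}\label{hensel}
Let $f:\K^d\to\K^d$ be a polynomial map which is injective on an irreducible cylinder $C$. Suppose that $\val\det df_x=e\in\Z$ for all $x\in C$. Then $f(C)$ is an irreducible cylinder of dimension $\dim C-e$, and $f$ takes dense subsets of $C$ to dense subsets of $f(C)$.
\end{lemma}

\begin{proof}
The statement is unchanged if we rescale the source or the target by a power of $t$. So we may assume that $C\subset\OO^d$ and that $f$ has coefficients in $\OO$. Then $e\geq0$ and $t^e\OO^d\subset df_x(\OO^d)$. Take any $q>e$ with $C+t^q\OO^d=C$, and put $s=q+e$. For $x\in C$, Taylor's formula gives
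\begin{equation}\label{taylor}
f(x+t^qy)=f(x)+t^qdf_x(y)+t^{2q}Q(y)=f(x)+t^qdf_x\big(y+tR(y)\big),
\end{equation}
where $Q$ and $R$ are polynomial maps over $\OO$. By successive approximation, $y\mapsto y+tR(y)$ is a bijection of $\OO^d$. Therefore
\begin{equation}\label{ball}
f(x+t^q\OO^d)=f(x)+t^qdf_x(\OO^d)\supset f(x)+t^s\OO^d.
\end{equation}
So $f(C)$ is the preimage of the image of $C_s$ under the morphism $f$ mod $t^s$. This proves all the claims except the one about dimension.

Let $x,x'\in C$ and $f(x')\equiv f(x)$ mod $t^s$. By (\ref{ball}) and injectivity, $x'\in x+t^q\OO^d$. By (\ref{taylor}), on this coset the congruence is equivalent to $x'-x\in t^sdf_x^{-1}(\OO^d)$. Thus the fiber of $C_s\to f(C)_s$ through $x$ is a translate of $t^sdf_x^{-1}(\OO^d)/t^s\OO^d$, which has dimension $e$.
\end{proof}

\subsection{The volume form in Lusztig's coordinates}

Identify $\U$ with an affine space over $\Q$. Its coordinate volume form $du$ is $\U$-invariant. We write $\doteq$ for equality up to a nonzero constant. Let $\chi^-_r$ be the additive character of $\U^-$ with $\chi^-_r(y_{r'}(b))=\delta_{rr'}b$. Given a reduced word for $w_0$, set
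$$
\gamma_k=s_{r_N}\cdots s_{r_{k+1}}(\alpha_{r_k}^\vee)\in\PP,\qquad\gamma(a)=\prod_{k=1}^N\gamma_k(a_k)\in\HH.
$$

\begin{lemma}\label{jac}
The map $\phi:\Gm^N\to\U$ is an open embedding, and
\begin{gather}
\phi(a)=v\,\ow^{-1}\gamma(a)^{-1}v',\qquad\mbox{where } v,v'\in\U^-\mbox{ and }\chi^-_{r_1}(v)=1/a_1,\label{gauss}\\
\phi^*du\doteq\prod_{k=1}^Na_k^{\langle\rho,\gamma_k\rangle}\ \bigwedge_{k=1}^N\frac{da_k}{a_k}.\label{volume}
\end{gather}
\end{lemma}

\begin{proof}
The Schubert cell $X_w=\U^-w\cdot\B^-$ is an affine space, isomorphic to $\U^-\cap w\U w^{-1}$. Its volume form $\Omega_w$ is $\U^-$-invariant, and $h^*\Omega_w=(w\rho-\rho)(h)\,\Omega_w$ for $h\in\HH$. Let $s_rw>w$. Then
\begin{equation}\label{schubert}
{\mathbb A}^1\times X_w\longrightarrow X_{s_rw},\qquad(b,p)\longmapsto y_r(b)\,\overline s_r^{-1}\cdot p
\end{equation}
is an isomorphism of affine spaces, so it has constant Jacobian. In terms of the target, $b$ is the value of $\chi_r^-$ on the $\U^-$-coordinate. A calculation in ${\rm SL}_2$ gives
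\begin{equation}\label{sl2}
x_r(a)=y_r(1/a)\,\overline s_r^{-1}\cdot\alpha_r^\vee(a)^{-1}y_r(1/a).
\end{equation}
So the map $(a,p)\mapsto x_r(a)\cdot p$ is the automorphism $(a,p)\mapsto(1/a,\ \alpha_r^\vee(a)^{-1}y_r(1/a)\cdot p)$ of $\Gm\times X_w$, followed by (\ref{schubert}). It is therefore an open embedding. Up to a constant, it pulls $\Omega_{s_rw}$ back to
$$
a^{-\langle w\rho-\rho,\alpha_r^\vee\rangle}\,\frac{da}{a^2}\wedge\Omega_w=a^{-\langle\rho,w^{-1}\alpha_r^\vee\rangle}\,\frac{da}{a}\wedge\Omega_w.
$$
Also, for any lift $\dot w$ of $w$ and any $h\in\HH$, formula (\ref{sl2}) gives
$$
x_r(a)\cdot\U^-\dot w\,h\,\U^-\subset\U^-\,\overline s_r^{-1}\dot w\cdot(w^{-1}\alpha_r^\vee)(a)^{-1}h\,\U^-.
$$
Apply this to the factors of $\phi(a)$ from right to left. We find that $a\mapsto\phi(a)\cdot\B^-$ is an open embedding into $X_{w_0}$, and that (\ref{gauss}) holds. Moreover $\Omega_{w_0}$ pulls back to $\prod a_k^{-\langle\rho,\gamma_k\rangle}\bigwedge da_k/a_k$, up to a constant.

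It remains to compare $\Omega_{w_0}$ with $du$, viewed as a form on $\U\cdot\B^-$. At the point $\phi(a)\cdot\B^-$, they are translates of fixed volume elements at $\B^-$, by $v\ow^{-1}$ and by $\phi(a)$ respectively. These two translations differ by $\gamma(a)^{-1}v'$, which acts on the tangent space at $\B^-$ with determinant $(2\rho)(\gamma(a))^{-1}$. Hence $du\doteq(2\rho)(\gamma(a))\,\Omega_{w_0}$, and (\ref{volume}) follows.
\end{proof}

For $\nu\in\Z^N$, set $\U_\nu=\{\phi(a)~|~\val a_k=\nu_k\mbox{ for all }k\}\subset\U(\K)$ and $|\nu|=\sum_k\nu_k\gamma_k\in\PP$. The sets $\U_\nu$ are disjoint. The entries of $\nu$ may be negative.

\begin{corollary}\label{Unu}
The set $\U_\nu$ is an irreducible cylinder of dimension $-\langle\rho,|\nu|\rangle$.
\end{corollary}

\begin{proof}
The cylinder $\{\val a_k=\nu_k\}$ is irreducible of dimension $-\sum\nu_k$. On it the Jacobian of $\phi$ has valuation $\langle\rho,|\nu|\rangle-\sum\nu_k$. Apply Lemma \ref{hensel}.
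\end{proof}

\section{Decorated flags and lattices}\label{sec4}

\subsection{Proof of Proposition \ref{integral}}\label{sec4.1}

Assume a). The terms of the sum (\ref{sum}) are positive functions, so each has nonnegative tropicalization at $l$. By (\ref{trop}), Lusztig's coordinates of every $u^i_{j+1,j}$, for any reduced word, lie in $\OO$. In particular $l_j\in\Z_{\geq0}^N$. Each $u^i_{jk}$ is a product of such elements or their inverses, so b) holds. Clearly b) implies c). Finally, c) says that all $u^i_{i-1,i+1}$ lie in $\U(\OO)$. Then $\cW(x)\in\OO$, and a) follows from (\ref{trop}).

Let us prove dominance. Let $j,j+1\neq i$, and put $h=h_{i,j+1}$ and $u'=u^{j+1}_{ij}\in\U(\OO)$. Given a simple root $\alpha_r$, write $u^i_{j+1,j}=\phi(a)$ for a reduced word starting with $r$. By (\ref{inv}),
$$
\phi(a)\cdot\B^-=g_{i,j+1}^{-1}\cdot\B_j=h\ow u'\cdot\B^-.
$$
So the element $v$ in (\ref{gauss}) satisfies $h^{-1}vh=\ow u'\ow^{-1}\in\U^-(\OO)$. Applying $\chi_r^-$, we get $\alpha_r(h)/a_1\in\OO$. Since $a_1\in\OO$, we have $\alpha_r(h)\in\OO$. Thus $\val h_{ik}$ is dominant for $k\neq i,i+1$. The remaining case follows from $\val h_{i,i+1}=(\val h_{i+1,i})^*$. \qed

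\subsection{The cell of a tropical point}

For any tropical point $l=(\um;l_2,\ldots,l_{n-1})$, set
$$
Y_l=\U_{l_2}\times\ldots\times\U_{l_{n-1}}\times\U(\OO)\subset\U(\K)^{n-1}.
$$
Let $Y_l^\circ$ be the set of $\bu\in Y_l$ such that $x(\bh,\bu)\in\cC_l^\circ$ for some $\bh$. This just means that Lusztig's coordinates of $u_2,\ldots,u_{n-1}$ have algebraically independent leading coefficients. Algebraically independent tuples are Zariski dense in a complex affine space. So $Y_l^\circ$ is dense in $Y_l$, by Lemma \ref{hensel}.

\begin{lemma}\label{cell}
Let $\pi^t(l)=\ul\in\PP^n$. If $\val\bh=\um$ and $\bu\in Y_l$, then the configuration $x(\bh,\bu)$ has $\val h_{j,j+1}=\lambda_j$ for all $j$. The set $Y_l$ is an irreducible cylinder, and
\begin{equation}\label{dimY}
\dim Y_l=\hgt(\ul)-2\hgt(\um).
\end{equation}
\end{lemma}

\begin{proof}
Let $2\leq j<n$ and $u_j=\phi(a)$. We have $f_j^{-1}f_{j+1}=\ow^{-1}h_j^{-1}u_j^{-1}h_{j+1}\ow$. So (\ref{gauss}) and (\ref{bruhat}) give $h_{j,j+1}=w_0\big(h_j^{-1}\gamma(a)\big)\,h_{j+1}$. Hence the valuations of the sides are the same at all the configurations in question, and they are
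$$
\lambda_1=\mu_2,\qquad\lambda_j=\mu_{j+1}+(\mu_j-|l_j|)^*\quad(2\leq j<n),\qquad\lambda_n=\mu_n^*.
$$
By Corollary \ref{Unu}, $Y_l$ is an irreducible cylinder of dimension
$$
-\sum_{j=2}^{n-1}\langle\rho,|l_j|\rangle=\sum_{j=2}^{n-1}\langle\rho,\lambda_j-\mu_j-\mu_{j+1}\rangle=\hgt(\ul)-2\hgt(\um).\qedhere
$$
\end{proof}

For $\um\in(\PP^+)^{n-1}$, set $E_\um=[1]\times\prod_{j=2}^n\U(\OO)[t^{\mu_j}]$. It is open in $[1]\times\prod_j\Gr_{\mu_j}$ and has dimension $2\hgt(\um)$. Define
$$
\tau_\um:\U(\OO)^{n-1}\longrightarrow E_\um,\qquad\bu\longmapsto([f_1],\ldots,[f_n]),
$$
where the $f_j$ are given by (\ref{frames}) for any $\bh$ of valuation $\um$. In the variables $z_j=u_n\cdots u_j$ this is an orbit map. It factors through the unipotent group $\U(\OO/t^q)^{n-1}$ for large $q$, whose closed subgroups are connected. So at that level it is a smooth surjection with irreducible fibers. Therefore, for a nonempty locally closed $S\subset E_\um$, the set $\tau_\um^{-1}(S)$ is a cylinder, irreducible if $S$ is, and
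\begin{equation}\label{dimZ}
\dim\tau_\um^{-1}(S)=\dim S-2\hgt(\um).
\end{equation}

\subsection{Generic decorated flags at given lattices}

Let $V$ be the irreducible $\G$-module of highest weight $2\rho$, with highest vector $v_+$. Let $\xi$ be the $\U$-invariant linear form on $V$ with $\xi(\ow v_+)=1$. The function $\Delta(g)=\xi(gv_+)$ vanishes outside the open Bruhat cell, and on that cell
$$
\Delta(uh\ow u')=(2\rho)(h)^{-1}.
$$

\begin{lemma}\label{edge}
Let $\lambda\in\PP^+$ and $g\in\G(\OO)t^\lambda\G(\OO)$. Then $\val\Delta(g)\geq-\langle2\rho,\lambda\rangle$. Equality holds if and only if $g$ lies in
$$
\G_\lambda^\times:=\U(\OO)\,t^\lambda\HH(\OO)\,\ow\,\U(\OO).
$$
Moreover, $c^{-1}gc'\in\G_\lambda^\times$ for $(c,c')$ in a dense open subset of $\G(\C)^2$.
\end{lemma}

\begin{proof}
The operator $t^{\langle2\rho,\lambda\rangle}g$ preserves $V\otimes\OO$, and its reduction $g_0$ modulo $t$ is nonzero. This gives the inequality. Since $V$ is irreducible, the function $\xi(c^{-1}g_0c'v_+)$ is not identically zero. So equality holds for $c^{-1}gc'$ when $(c,c')$ is generic. It clearly holds on $\G_\lambda^\times$.

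Suppose that equality holds for $g$, and write $g=uh\ow u'$. Then $u\ow v_+=\Delta(g)^{-1}gv_+\in V\otimes\OO$. The map $u\mapsto u\ow v_+$ is a closed embedding $\U\to V$, because the weight $2\rho$ is regular and orbits of unipotent groups in $V$ are closed. Hence $u\in\U(\OO)$. The same argument for $g^{-1}$ and $\lambda^*$ gives $u'\in\U(\OO)$. So $\val h\in W\lambda$. Since $\langle\rho,\val h\rangle=\langle\rho,\lambda\rangle$, we get $\val h=\lambda$.
\end{proof}

\begin{corollary}\label{generic}
Let $\LL=([b_1],\ldots,[b_n])\in\Gr_{c(\ul)}$, where $b_1=1$ and $[b_j]\in\Gr_{\mu_j}$ for $j\geq2$. For $(c_1,\ldots,c_n)$ in a dense open subset of $\G(\C)^n$, there are $\bh$ of valuation $\um$ and $\bu\in\U(\OO)^{n-1}$ such that
$$
(b_1c_1\U,\ldots,b_nc_n\U)=x(\bh,\bu)\mbox{ as configurations},\qquad\tau_\um(\bu)=c_1^{-1}\LL,
$$
and this configuration has $\val h_{j,j+1}=\lambda_j$ for all $j$.
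\end{corollary}

\begin{proof}
Apply Lemma \ref{edge} to the $b_j$. We get $c_1^{-1}b_jc_j\in z_jh_j\ow\U(\OO)$ with $z_j\in\U(\OO)$ and $\val h_j=\mu_j$. Put $u_n=z_n$ and $u_j=z_{j+1}^{-1}z_j$. For the last claim, apply Lemma \ref{edge} to the elements $b_j^{-1}b_{j+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\paragraph{Step 1. The tropical point of a component.}
Let $Z$ be any component of $\Gr_{c(\ul)}$. Let $\um$ be the unique sequence such that $[1]\times\prod_j\Gr_{\mu_j}$ meets $Z$ in a dense open subset. Apply Corollary \ref{generic} to a point of this subset, and call the result $(\bh,\bu_0)$. Since $Z$ is $\G(\OO)$-stable, $\tau_\um(\bu_0)\in Z$. So $Z\cap E_\um$ is nonempty, and hence is open and dense in $Z$. Therefore
$$
\widetilde Z:=\tau_\um^{-1}(Z\cap E_\um)
$$
is an irreducible cylinder, of dimension $\dim Z-2\hgt(\um)$ by (\ref{dimZ}).

For $\bu\in\widetilde Z$, the elements (\ref{frames}) satisfy $f_j^{-1}f_{j+1}\in\G(\OO)t^{\lambda_j}\G(\OO)$. So $\Delta(f_j^{-1}f_{j+1})$, which is a polynomial in $\bu$, has valuation at least $-\langle2\rho,\lambda_j\rangle$ on $\widetilde Z$. Equality holds at $\bu_0$. By (C2) and Lemma \ref{edge}, there is a dense open subcylinder $Z'\subset\widetilde Z$ on which
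\begin{equation}\label{tight}
f_j^{-1}f_{j+1}\in\G^\times_{\lambda_j}\qquad\mbox{for all $j$ modulo $n$.}
\end{equation}
This remains true for every $\bh$ of valuation $\um$, since a change of $\bh$ multiplies the $f_j$ on the right by elements of $\HH(\OO)$.

The image of $\phi$ contains the complement of a hypersurface $\{F_0=0\}$, on which $a_k=F_k/F_0$ for some nonzero polynomials $F_0,\ldots,F_N$. Apply (C2) to the polynomials $F_k(u_j)$. After shrinking $Z'$, Lusztig's coordinates of $u_2,\ldots,u_{n-1}$ are defined on $Z'$ and have constant valuations there. In other words,
$$
Z'\subset Y_l\qquad\mbox{for a tropical point $l=(\um;l_2,\ldots,l_{n-1})$.}
$$
The cells with a given $\um$ are disjoint, so $l$ depends only on $Z$. Denote it by $l(Z)$. By (\ref{tight}) and Lemma \ref{cell}, we have $\pi^t(l)=\ul$. Hence (\ref{dimY}) gives
\begin{equation}\label{bound}
\dim Z=\dim Z'+2\hgt(\um)\leq\dim Y_l+2\hgt(\um)=\hgt(\ul).
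\end{equation}
This is the first claim of the theorem.

\paragraph{Step 2. If $l\in{\bf C}_\ul$, then $\cM_l=\overline Z$ for a top component $Z$ with $l(Z)=l$.}
Write $l=(\um;l_2,\ldots,l_{n-1})$. By Proposition \ref{integral}, the $\mu_j$ are dominant and $Y_l\subset\U(\OO)^{n-1}$. Let $x=x(\bh,\bu)\in\cC_l^\circ$ with $\bu\in Y_l^\circ$. We have $g_{1n}=u_n$ and $g_{j1}=f_j$ for $j\geq2$. So $\kappa(x)=\tau_\um(\bu)$, and
\begin{equation}\label{Ml}
\cM_l^\circ=\G(\OO)\cdot\tau_\um(Y_l^\circ).
\end{equation}
Since $g_{j,j+1}^{-1}g_{j+1,j}=h_{j,j+1}\ow$, the polygon $\kappa(x)$ lies in $\Gr_{c(\ul)}$. The set $\tau_\um(Y_l^\circ)$ is irreducible, so it lies in a component $Z$.

The cylinder $\tau_\um^{-1}(Z\cap E_\um)$ contains $Y_l^\circ$. By (C1), its intersection with $Y_l$ has dimension $\dim Y_l$. So (\ref{dimY}) and (\ref{dimZ}) give $\dim(Z\cap E_\um)\geq\hgt(\ul)$. By (\ref{bound}), $Z$ is a top component and $Z\cap E_\um$ is dense in it. Thus our cylinder is $\widetilde Z$, and
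$$
\dim\widetilde Z=\dim(\widetilde Z\cap Y_l)=\dim Y_l.
$$
By (C1) again, we get $l(Z)=l$, and
\begin{equation}\label{dense}
\mbox{$Y_l^\circ$ is a dense subset of $\widetilde Z$.}
\end{equation}
Hence $\tau_\um(Y_l^\circ)$ is dense in $Z$. Since $Z$ is $\G(\OO)$-stable, (\ref{Ml}) gives $\cM_l=\overline Z$.

\paragraph{Step 3. If $Z$ is a top component, then $l(Z)\in{\bf C}_\ul$ and $\cM_{l(Z)}=\overline Z$.}
Put $l=l(Z)$. Now (\ref{bound}) is an equality, so $Z'$ contains a dense open subcylinder of $Y_l$. Hence $Z'\cap Y_l^\circ$ is dense in $Z'$. Take $\bu$ in this set, and $\bh$ with $x(\bh,\bu)\in\cC_l^\circ$. By (\ref{tight}) and (\ref{bruhat}),
$$
[g_{j,j-1}]=[f_j]=[g_{j,j+1}]\qquad\mbox{for all $j$.}
$$
So $\cW^t(l)\geq0$ by Proposition \ref{integral}, and $l\in{\bf C}_\ul$. By (\ref{Ml}), $\cM_l$ contains the dense subset $\tau_\um(Z'\cap Y_l^\circ)$ of $Z$. By Step 2, $\cM_l$ is irreducible of dimension $\hgt(\ul)$. So $\cM_l=\overline Z$.

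\vskip 2mm
Steps 2 and 3 show that $l\mapsto\cM_l$ and $\overline Z\mapsto l(Z)$ are inverse bijections. \qed

\section{Proof of Theorem \ref{DF}}\label{sec6}

The function $(b_1\U,\ldots,b_n\U)\mapsto\prod_{j\geq2}\Delta(b_1^{-1}b_j)$ on $\cA^n$ is regular and $\G$-invariant. It is nonzero exactly over the open part $\HH^{n-1}\times\U^{n-2}$ of $\Conf_n(\cA)$. A regular function on this open part extends to $\cA^n$ after multiplication by a power of it. So every $F\in\Q(\Conf_n(\cA))$ is a ratio of elements of $\Q[\cA^n]^\G$.

Both $D_F$ and $F^t$ take products to sums. So we may assume that $F\in\Q[\cA^n]^\G$. Then $F$ is a Laurent polynomial on $\T$, and
\begin{equation}\label{min}
D_F([b_1],\ldots,[b_n])=\min_{c\in\G(\C)^n}\val F(b_1c_1\U,\ldots,b_nc_n\U).
\end{equation}
The minimum is attained for $c$ in a dense open set.

Let $x=x(\bh,\bu)\in\cC_l^\circ$ with $\bu\in Y_l^\circ$. Then $\kappa(x)=([f_1],\ldots,[f_n])$. Taking $b_j=f_j$ and $c=1$ in (\ref{min}), we get
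$$
D_F(\kappa(x))\leq\val F(x)=F^t(l).
$$

Now take $c$ generic, and let $Z$ be the component with closure $\cM_l$. By Corollary \ref{generic},
$$
D_F(\kappa(x))=\val F(x(\bh',\bu')),\qquad\mbox{where $\val\bh'=\um$ and $\bu'\in\widetilde Z$.}
$$
The polynomial $F(x(\bh',\cdot))$ has valuation at least $F^t(l)$ on $Y_l^\circ$, because each monomial of $F$ does. By (\ref{dense}) and (C2), the same bound holds on $\widetilde Z$. Hence $D_F(\kappa(x))\geq F^t(l)$. \qed

\end{document}
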